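\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcB}{\mathcal B}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcT}{\mathcal T}
\newcommand{\y}{\mathbf y}
\newcommand{\qf}[1]{\y^\intercal #1\,\y}

\begin{document}
\title{A Short Proof of the Variational Characterization for Mixed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mani and Yu expressed the Tur\'an density coefficient of a mixed graph $F$ as the minimum of finitely many optimization problems over simplices. We give a short, self-contained proof of their theorem. The main step is an induction on the number of values that a homomorphism from $F$ can take. It uses no augmentation, regularity or supersaturation, applies to finite forbidden families, and gives a power-saving error term.

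We also deduce their analogue of the Erd\H os--Stone--Simonovits theorem and their two theorems on algebraic degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Tur\'an's problem asks how dense a large graph can be if it contains no copy of a fixed graph $F$. By the Erd\H os--Stone--Simonovits theorem~\cite{ESi,ESt}, the limiting density is $1-1/(\chi(F)-1)$, so the best construction is asymptotically a blowup of a clique. Mani and Yu~\cite{MY} proved a counterpart for graphs in which some edges are directed, a setting that arises in the enumeration of $k$-SAT functions~\cite{BDLMZ}. The purpose of this article is to give a short proof of their result.

\begin{definition}
In a \emph{mixed graph}, each pair of distinct vertices carries no edge, one undirected edge, or one edge directed from a \emph{tail} to a \emph{head}. There are no loops. Vertices joined by an edge of either kind are \emph{adjacent}, and the chromatic number $\chi$ refers to this adjacency.

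A \emph{homomorphism} $F\to G$ is a map $V(F)\to V(G)$ that sends adjacent vertices to adjacent vertices, and each directed edge to a directed edge with the same direction. We call $G$ \emph{$F$-free} if there is no injective homomorphism $F\to G$, and \emph{$\mcF$-free} if it is $F$-free for every $F$ in the family $\mcF$.
\end{definition}

Throughout, forbidden mixed graphs have at least one edge, forbidden families are finite and nonempty, and we identify $F$ with $\{F\}$. We put $1/0=\infty$ and $1/\infty=0$.

\begin{definition}
Let $\alpha(G)$ and $\beta(G)$ be the fractions of pairs of vertices of $G$ that carry undirected and directed edges, respectively. For $\rho\ge1$, the \emph{$\rho$-density} of $G$ is $d_\rho(G)=\alpha(G)+\rho\beta(G)$. For $n\geq2$, let $\pi_\rho(n,\mcF)$ be the largest $\rho$-density of an $\mcF$-free mixed graph on $n$ vertices. The \emph{Tur\'an density coefficient} is
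\[
\theta(\mcF)=\sup\Bigl\{\rho\ge1:\ \limsup_{n\to\infty}\pi_\rho(n,\mcF)\le1\Bigr\}.
\]
\end{definition}

This agrees with the definition in~\cite{MY}: a finite supremum is attained because $\beta\le1$, and the supremum is infinite exactly when $\beta(G)=o(1)$ for $\mcF$-free $G$.

\begin{definition}
A mixed graph $F$ is \emph{collapsible} if its heads form an independent set and so do its tails. These two sets are then disjoint. We obtain $F^\rhd$ by merging all tails into one vertex and all heads into another, joining the first to the second by a single directed edge, and discarding repeated edges. If $F$ has no directed edge, then $F^\rhd=F$.
\end{definition}

\begin{definition}
A \emph{blowup} of a mixed graph $B$ replaces each vertex by an independent set, possibly empty, and joins vertices in different sets just as the original vertices were joined. A \emph{template} for $\mcF$ is a mixed graph that is \emph{complete} (any two vertices are adjacent) and all of whose blowups are $\mcF$-free. We write $\mcT(\mcF)$ for the set of templates, up to isomorphism.

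For any mixed graph $B$, let $U_B$ and $D_B$ be the symmetric $0/1$ adjacency matrices of its undirected and its directed edges. Let $\triangle_B$ be the simplex of probability vectors on $V(B)$, and put
\[
g_\rho(B)=\max_{\y\in\triangle_B}\qf{(U_B+\rho D_B)}.
\]
\end{definition}

We can now state the variational characterization.

\begin{theorem}[Mani--Yu {\cite[Theorems 4.11 and 4.13]{MY}}]\label{thm.variational}
Let $F$ be a mixed graph with a directed edge and $1<\theta(F)<\infty$. Then $F$ is collapsible. Let $\mcB_F$ be the finite set of templates for $F$ that have a directed edge and at most $\chi(F^\rhd)-1<v(F)$ vertices. For every $\rho\ge1$,
\begin{equation}\label{eq.weighted}
\lim_{n\to\infty}\pi_\rho(n,F)=\max\bigl(\{1\}\cup\{g_\rho(B):B\in\mcB_F\}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq.variational}
\theta(F)=\min_{B\in\mcB_F}\ \min_{\y\in\triangle_B}\frac{1-\qf{U_B}}{\qf{D_B}},
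\end{equation}
and $g_{\theta(F)}(B)=1$ for any $B$ attaining the minimum.
\end{theorem}

In~\cite{MY}, a directed edge is recorded by a single matrix entry equal to $2$, which gives the same quadratic form. Our $\mcB_F$ is their $\mathcal M_F\setminus\{K\}$, and the $1$ in~\eqref{eq.weighted} is the density of their matrix $K$.

The proof of Mani and Yu follows the augmentation method of Brown, Erd\H os and Simonovits~\cite{BES}. It establishes uniqueness and convergence of optimal weights, passes to a minimum degree problem, grows a template inside the extremal graphs for that problem, and shows that the growth stops. Wang and Hou~\cite{WHsigned} recently proved the analogous formula for signed graphs from the multicolor regularity lemma, an embedding lemma, and the weight-shifting argument of Motzkin and Straus~\cite{MS}. Their work on mixed graphs~\cite{WHsingle} takes Theorem~\ref{thm.variational} as an input.

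Weight shifting settles the problem at once for mixed graphs that receive no homomorphism from $F$. The difficulty is to pass from $F$-free mixed graphs to these. That such a passage costs only $o(1)$ in density is a classical principle. Its usual proofs go through regularity, or through supersaturation and Erd\H os's theorem on complete partite hypergraphs~\cite{Erdos}; see~\cite{BS} and~\cite[Section 2]{Keevash}. We replace these tools by one observation. If $G$ is $F$-free, then a homomorphism $F\to G$ with as many values as possible has a fiber whose image is determined by the images of the other fibers. Such homomorphisms are therefore rare, and a small random set of vertices supports none of them. Repeating this step gives the following theorem, from which Theorem~\ref{thm.variational} is read off.

\begin{theorem}\label{thm.main}
Let $\mcF$ be a finite family of mixed graphs, each with at most $k$ vertices. Fix $\rho\ge1$ and let $L=\sup_{B\in\mcT(\mcF)}g_\rho(B)$. Then
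\[
L\le\pi_\rho(n,\mcF)\le L+O\bigl(n^{-1/k!}\bigr).
\]
\end{theorem}

Besides the Motzkin--Straus argument, the proof uses averaging over vertex subsets, which goes back to Katona, Nemetz and Simonovits~\cite{KNS}. Treating one vertex at a time is also a familiar way to find blowups~\cite{Erdos,FWZ}. The ingredient we have not seen elsewhere is the induction on the number of values (Lemma~\ref{lem.split}), which makes it unnecessary to find a blowup in $G$ at all.

For completeness, we also derive the other three theorems announced in~\cite{MY}.

\begin{theorem}[{\cite[Theorem 1.6]{MY}}]\label{thm.ess}
Let $F$ be a mixed graph.
\begin{enumerate}[label=(\roman*)]
\item $\theta(F)>1$ exactly when $F$ is collapsible.
\item If $F$ has a proper $2$-coloring that is constant on the heads, then $\theta(F)=\infty$. If not, then $\theta(F)\le2$.
\item If $F$ is collapsible, then
\[
1+\frac1{\chi(F)}\le1+\frac1{\chi(F^\rhd)-2}\le\theta(F)\le1+\frac1{\chi(F)-2}.
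\]
The last inequality is an equality when $F$ has at most one directed edge.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.9 and 1.10]{MY}}]\label{thm.algebraic}
For every mixed graph $F$, the coefficient $\theta(F)$ is algebraic or infinite. Every positive integer is the algebraic degree of $\theta(\mcF)$ for some finite family $\mcF$.
\end{theorem}

Wang and Hou~\cite{WHsingle} have since shown that single mixed graphs already attain every degree.

\subsection*{Organization}
Section~\ref{sec.prelims} records two standard facts, with proofs. We prove Theorem~\ref{thm.main} in Section~\ref{sec.main} and deduce Theorem~\ref{thm.variational} in Section~\ref{sec.variational}. Section~\ref{sec.algebraic}, which is not needed for the variational characterization, proves Theorems~\ref{thm.ess} and~\ref{thm.algebraic}.

\section{Preliminaries}\label{sec.prelims}

\begin{notation}
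Mixed graphs are finite and have at least one vertex. We write $v(G)$ for the number of vertices of $G$, and $G[S]$ for the mixed graph induced on $S\subseteq V(G)$. Implied constants may depend on $\mcF$, $k$ and $\rho$.
\end{notation}

\begin{obs}[Blowups]\label{obs.blowup}
All blowups of $B$ are $F$-free if and only if there is no homomorphism $F\to B$.
\end{obs}
\begin{proof}
A copy of $F$ in a blowup projects to a homomorphism $F\to B$. Conversely, such a homomorphism lifts to an injective one once every part has $v(F)$ vertices.
\end{proof}

In particular a single vertex is always a template, so the number $L$ in Theorem~\ref{thm.main} is defined and lies in $[0,\rho]$. The next lemma is the argument of Motzkin and Straus~\cite{MS}.

\begin{lemma}[Symmetrization]\label{lem.ms}
Every mixed graph $G$ on $n\ge2$ vertices has a complete induced subgraph $B$ with $(1-1/n)\,d_\rho(G)\le g_\rho(B)$.
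\end{lemma}
\begin{proof}
Among the maximizers of $\qf{(U_G+\rho D_G)}$ on $\triangle_G$, take one with smallest support $S$. Suppose that distinct $u,v\in S$ are not adjacent. The form has no term in $y_u^2$, $y_v^2$ or $y_uy_v$, so it changes linearly as weight moves between $u$ and $v$. Moving all of their weight to the better of the two gives a maximizer with smaller support, a contradiction. Hence $B=G[S]$ is complete, and $g_\rho(B)=g_\rho(G)$. The uniform vector shows that $g_\rho(G)\ge(1-1/n)\,d_\rho(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}

Adding isolated vertices to the members of $\mcF$ changes neither the templates nor the $\mcF$-free mixed graphs on at least $k$ vertices. For the upper bound we may thus assume that every member has exactly $k$ vertices.

\begin{definition}
For $0\le j<k$, let $\mcG_j$ be the class of mixed graphs $G$ such that every homomorphism from a member of $\mcF$ to $G$ takes at most $j$ distinct values. Let $a_j(n)$ be the largest $\rho$-density of an $n$-vertex member of $\mcG_j$.
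\end{definition}

Thus $\mcG_{k-1}$ consists of the $\mcF$-free mixed graphs, and $\mcG_0$ of those receiving no homomorphism from any member of $\mcF$. Every class contains the edgeless graphs. We show that consecutive classes have the same limiting density.

\begin{lemma}[Splitting]\label{lem.split}
For $1\le j<k$ and $2\le m\le n$,
\[
a_j(n)\le a_{j-1}(m)+\rho\,|\mcF|\,j^k\,\frac{m^j}{n}.
\]
\end{lemma}
\begin{proof}
Let $G\in\mcG_j$ have $n$ vertices. Fix $F\in\mcF$ and a partition of $V(F)$ into $j$ nonempty classes. Since $j<k$, some class $X$ has at least two vertices. We claim that a homomorphism $F\to G$ whose fibers are these classes is determined by its values outside $X$.

Suppose that two of them, $\varphi$ and $\varphi'$, agree outside $X$ and send $X$ to different vertices $w$ and $w'$. Define $\psi$ by sending one vertex of $X$ to $w'$ and following $\varphi$ everywhere else. As $G$ has no loops, $X$ is independent, so on each edge of $F$ the map $\psi$ agrees with $\varphi$ or with $\varphi'$. Hence $\psi$ is a homomorphism. It takes the values $w$, $w'$ and $j-1$ others, contrary to $G\in\mcG_j$. This proves the claim.

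There are at most $j^k$ partitions for each $F$, so at most $|\mcF|\,j^kn^{j-1}$ homomorphisms from members of $\mcF$ to $G$ take exactly $j$ values. Let $S$ be a uniformly random set of $m$ vertices. It contains a given set of $j$ vertices with probability at most $(m/n)^j$. Therefore $G[S]\in\mcG_{j-1}$ except with probability at most $|\mcF|\,j^km^j/n$. The lemma follows because $d_\rho(G[S])$ has mean $d_\rho(G)$ and never exceeds $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We show by induction on $j$ that
\[
a_j(n)\le L+O\bigl(n^{-1/(j+1)!}\bigr).
\]
By Observation~\ref{obs.blowup}, every complete induced subgraph of a member of $\mcG_0$ is a template. So Lemma~\ref{lem.ms} gives $a_0(n)\le Ln/(n-1)$, which is the case $j=0$. For $j\ge1$, Lemma~\ref{lem.split} with $m=\lceil n^{1/(j+1)}\rceil$ gives
\[
a_j(n)\le L+O\bigl(m^{-1/j!}\bigr)+O\bigl(n^{-1/(j+1)}\bigr)=L+O\bigl(n^{-1/(j+1)!}\bigr).
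\]
The case $j=k-1$ is the upper bound.

For the lower bound, take a template $B$ and $\y\in\triangle_B$. Assign each of $n$ vertices independently to a vertex of $B$, with distribution $\y$. The resulting blowup is $\mcF$-free and has expected $\rho$-density $\qf{(U_B+\rho D_B)}$. Hence $\pi_\rho(n,\mcF)\ge L$.
\end{proof}

\begin{remark}
For undirected $F$, the templates are the complete mixed graphs on $r<\chi(F)$ vertices, and each has $g_1=1-1/r$. So the case $\rho=1$ is the Erd\H os--Stone--Simonovits theorem, which we did not assume.
\end{remark}

\section{The variational characterization of \texorpdfstring{$\theta(F)$}{theta(F)}}\label{sec.variational}

It remains to see that only finitely many templates matter. Both ideas in the next lemma come from~\cite{MY}.

\begin{lemma}[Finiteness]\label{lem.finite}
If $F$ is not collapsible, then $\theta(F)=1$. If $F$ is collapsible, then every template for $F$ with a directed edge has at most $\chi(F^\rhd)-1$ vertices.
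\end{lemma}
\begin{proof}
Suppose that $F$ has two adjacent heads; the case of tails is symmetric. Let $B$ consist of an undirected clique on $s$ vertices, each of which sends a directed edge to one further vertex $c$. Since $B$ has only one head, there is no homomorphism $F\to B$, and $B$ is a template. Giving weight $x$ to $c$ and spreading the rest evenly shows that
\[
g_\rho(B)\ge(1-1/s)(1-x)^2+2\rho x(1-x).
\]
As $s\to\infty$, the right side tends to $1+2(\rho-1)x-(2\rho-1)x^2$. For any $\rho>1$, this exceeds $1$ when $x>0$ is small. Hence $\theta(F)=1$ by Theorem~\ref{thm.main}.

Now let $F$ be collapsible, and let $B$ be complete with a directed edge and at least $\chi(F^\rhd)$ vertices. Properly color $F^\rhd$ with the vertices of $B$. Permute the colors so that the directed edge of $F^\rhd$, if there is one, lands on a directed edge of $B$ with the same direction. This gives homomorphisms $F\to F^\rhd\to B$, so $B$ is not a template.
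\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.variational}]
By Lemma~\ref{lem.finite}, $F$ is collapsible and $\mcB_F$ contains every template with a directed edge. Since $F$ has a directed edge, the remaining templates are all the undirected cliques $K_r$. Their values $g_\rho(K_r)=1-1/r$ have supremum $1$, so Theorem~\ref{thm.main} gives~\eqref{eq.weighted}.

By~\eqref{eq.weighted}, $\theta(F)$ is the supremum of those $\rho\ge1$ for which
\[
\qf{U_B}+\rho\,\qf{D_B}\le1\qquad\text{for all }B\in\mcB_F\text{ and }\y\in\triangle_B.
\]
As $\theta(F)<\infty$, the set $\mcB_F$ is nonempty. Solving for $\rho$ gives~\eqref{eq.variational}, provided the minima are attained. They are, because $1-\qf{U_B}\ge\y^\intercal\y>0$, so the reciprocal of the quotient is continuous on $\triangle_B$. At $\rho=\theta(F)$, a minimizing pair $(B,\y)$ gives equality in the last display, so $g_{\theta(F)}(B)=1$.
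\end{proof}

\begin{remark}
We also recover the extremal constructions of~\cite{MY}. The $n$-vertex blowup of a template $B$ with parts of size $y_in+O(1)$ is $F$-free, with $\alpha\to\qf{U_B}$ and $\beta\to\qf{D_B}$. So the limit~\eqref{eq.weighted} is achieved by undirected cliques or by the blowups of a single $B\in\mcB_F$. For a minimizer of~\eqref{eq.variational}, these blowups satisfy $\alpha+\theta(F)\beta\to1$ with $\beta$ tending to a positive limit.
\end{remark}

\section{Chromatic bounds and algebraic degree of \texorpdfstring{$\theta(F)$}{theta(F)}}\label{sec.algebraic}

Wang and Hou~\cite[Proposition 2.5]{WHsingle} observed that the inner problem in~\eqref{eq.variational} is an eigenvalue problem; see also~\cite{WHsigned}. We repeat their computation in the generality of Theorem~\ref{thm.main}. Let $\lambda(B)$ be the largest eigenvalue of $D_B$, and let $\Lambda(\mcF)=\sup_{B\in\mcT(\mcF)}\lambda(B)$.

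\begin{corollary}\label{cor.spectral}
For every finite family $\mcF$, we have $\theta(\mcF)=1+1/\Lambda(\mcF)$.
\end{corollary}
\begin{proof}
If $B$ is complete, then $I+U_B+D_B$ is the all-ones matrix. So for $\y\in\triangle_B$,
\[
\qf{(U_B+\rho D_B)}=1-\y^\intercal\y+(\rho-1)\,\qf{D_B}.
\]
The Rayleigh quotient of the nonnegative matrix $D_B$ attains its maximum $\lambda(B)$ at a nonnegative vector. Thus $g_\rho(B)\le1$ if and only if $(\rho-1)\lambda(B)\le1$. Now apply Theorem~\ref{thm.main}.
\end{proof}

\subsection{Chromatic bounds}
The following deduction parallels the one for signed graphs in~\cite{WHsigned}.

\begin{proof}[Proof of Theorem~\ref{thm.ess}]
A tournament on $\chi(F)-1$ vertices is a template, so $\Lambda(F)\ge\chi(F)-2$. If $F$ is collapsible, then Lemma~\ref{lem.finite} and the bound $\lambda(B)\le v(B)-1$ give $\Lambda(F)\le\chi(F^\rhd)-2$. Giving new colors to the two merged vertices shows that $\chi(F^\rhd)\le\chi(F)+2$. If $F$ has at most one directed edge, it is collapsible and $F^\rhd=F$. This proves (iii), and (i) follows from (iii) and Lemma~\ref{lem.finite}.

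A coloring as in (ii) exists exactly when $F$ has a homomorphism to a single directed edge. If it has one, then no template has a directed edge, and $\Lambda(F)=0$. Otherwise the directed edge is a template, and $\Lambda(F)\ge1$.
\end{proof}

\subsection{Algebraic degree}
We use the classical eigenvalue equation for complete multipartite graphs (see~\cite{EH}) and a forbidden family modeled on~\cite[Lemma 5.2]{MY}.

\begin{proof}[Proof of Theorem~\ref{thm.algebraic}]
If $1<\theta(F)<\infty$, then by Lemma~\ref{lem.finite} only finitely many templates have a directed edge. So $\Lambda(F)$ is an eigenvalue of an integer matrix, and $\theta(F)$ is algebraic. This proves the first assertion.

Fix $d\ge1$ and a prime $p>d$. Put $Q(x)=\prod_{i=1}^d(x+i)$. The polynomials $iQ(x)/(x+i)$, for $1\le i\le d$, form a basis of the polynomials of degree less than $d$ over $\mathbb F_p$, as one sees by evaluating at $-1,\dots,-d$. We can therefore choose integers $m_1,\dots,m_d\ge2$ so that
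\[
P(x)=Q(x)\Bigl(1-\sum_{i=1}^d\frac{i\,m_i}{x+i}\Bigr)
\]
is congruent modulo $p$ to any given monic polynomial of degree $d$. Choose an irreducible one. Then the monic integer polynomial $P$ is irreducible over $\mathbb Q$. Since $P(0)<0$, it has a root $\mu>0$, of algebraic degree $d$.

Let $B_0$ be a complete mixed graph with $m_i$ parts of size $i$ for each $i$, in which edges inside parts are undirected and edges between parts are directed arbitrarily. Give weight $1/(\mu+i)$ to each vertex in a part of size $i$. The weights sum to $1$ because $P(\mu)=0$, so the total weight outside a part of size $i$ is $1-i/(\mu+i)=\mu/(\mu+i)$. The weights thus form a positive eigenvector of $D_{B_0}$ with eigenvalue $\mu$, and hence $\lambda(B_0)=\mu$.

Let $r=v(B_0)$. Let $\mcF$ consist of the complete mixed graph on $r+1$ vertices with exactly one directed edge, together with all complete mixed graphs $B$ with $v(B)\le r$ and $\lambda(B)>\mu$. A homomorphism from a complete mixed graph is injective, so it can decrease neither $v$ nor $\lambda$. Therefore $B_0$ is a template for $\mcF$. Conversely, a template $B$ with a directed edge has at most $r$ vertices and does not belong to $\mcF$, so $\lambda(B)\le\mu$. By Corollary~\ref{cor.spectral}, $\theta(\mcF)=1+1/\mu$, which has degree $d$.
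\end{proof}

\end{document}
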